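\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hl}{H^{\infty}_{\log}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\low}{\mathrm{low}}

\begin{document}

\begin{center}
THE CONDUIT EQUATION AS THE LONG-WAVE LIMIT\\ OF THE TWO-FLUID STOKES EQUATIONS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

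\begin{abstract}
The conduit equation is the standard model for large-amplitude waves on a column of light fluid rising through a much more viscous fluid. We derive it rigorously from the axisymmetric two-fluid Stokes free boundary problem without surface tension. Let $\delta^2/8$ be the ratio of the viscosities. For smooth localized disturbances of any amplitude, and on any bounded interval of the slow time, we show that the Stokes problem has a solution for small $\delta$ and that this solution converges to the solution of the conduit equation. The error is of order $\delta^2\log(1/\delta)$. We identify the term of this order, with a remainder of order $\delta^2$, and deduce that the rate is optimal. The proof rests on estimates for the velocity of the interface that are uniform in $\delta$ and lose no derivatives.
\end{abstract}

\section{Introduction}\label{sec1}

We prove here that long axisymmetric waves of arbitrary amplitude governed by the two-fluid Stokes equations
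\begin{align}
 &\dv(2\mu\DD\bu-pI)+8\cdot 1_{\{r^2<A\}}\,e_z=0,\qquad \dv\bu=0\qquad\text{in }\R^3, \label{stokes}\\
 &A_T+Q_Z=0,\qquad Q=\frac1\pi\int_{r^2<A}\bu\cdot e_z\,dy, \label{kin}
\end{align}
converge, as the viscosity contrast grows, to solutions of the conduit equation
\begin{equation}
 A_T+(A^2)_Z-\big(A^2(A^{-1}A_T)_Z\big)_Z=0. \label{conduit}
\end{equation}
Here $(y,z)\in\R^2\times\R$, $r=|y|$, and $Z=\delta z$, $T=\delta t$ are slow variables. The velocity is $\bu=ue_r+we_z$, its symmetric gradient is $\DD\bu$, and $A=1+a(Z,T)>0$ is the normalized cross-sectional area. The light fluid fills $\Omega_a^-=\{r^2<A\}$ and has viscosity $\mu=1$. The heavy fluid fills $\Omega_a^+=\{r^2>A\}$ and has viscosity $\mu=8/\delta^2$. Equation (\ref{stokes}) holds in the sense of distributions, so the traction is continuous across the interface, and (\ref{kin}) says that the interface moves with the fluid. To reach this form one measures lengths by the undisturbed radius and velocities by the mean velocity in the undisturbed column, and subtracts the hydrostatic pressure of the outer fluid. The viscosity ratio $\delta^2/8$ is then the only parameter.

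The straight column $A=1$ carries the flow $\bu_*=w_*(r)e_z$, $p=0$, $Q=1$, where
\[
 w_*=w_*^-=2(1-r^2)\quad (r<1),\qquad w_*=w_*^+=-\tfrac12\delta^2\log r\quad (r>1).
\]
We consider localized disturbances of this state, and therefore require
\begin{equation}
\begin{gathered}
 \bu\in H^1_{\rm loc}(\R^3),\qquad p\in L^2(\R^3),\\
 \nabla(\bu-w_*^\pm e_z)\in L^2(\Omega_a^\pm),\qquad \bu-w_*^+e_z\in L^6(\Omega_a^+).
\end{gathered}\label{far}
\end{equation}

The conduit equation was introduced in 1986 by Scott, Stevenson and Whitehead \cite{ssw86} and by Olson and Christensen \cite{oc}, in connection with the ascent of magma. It has since been compared in detail with experiments on solitary wave collisions \cite{lhe}, solitary wave fission \cite{fission} and periodic waves \cite{mh}. Its Cauchy problem was studied in \cite{ssw}, and the stability of its traveling waves in \cite{jp,sw}.

The link with the equations of fluid motion is less well understood. The closest earlier works are those of Lowman and Hoefer \cite{lh} and Mao and Hoefer \cite{mh}. In \cite{lh}, (\ref{conduit}) is derived from the Navier-Stokes equations by a formal expansion in powers of the viscosity ratio. In \cite{mh}, the dispersion relation of the linearized Stokes problem in a wide tube is computed, and a logarithmic term is found in its expansion. Rigorous results exist for related problems: two-dimensional Stokes interfaces driven by gravity \cite{ggs}, their small viscosity limit when driven by capillarity \cite{mp}, and slender body theory for solid filaments \cite{mos}. To our knowledge, no error estimate or convergence theorem relating (\ref{stokes})--(\ref{kin}) to (\ref{conduit}) has been given.

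One has to show that the Stokes solution lives for times $t$ of order $1/\delta$, and that it follows (\ref{conduit}) during that time. Theorem \ref{main} does both. If $A^\delta$ and $A$ solve the two problems with the same smooth localized data, then
\[
 A^\delta=A+\epsilon b+O(\delta^2),\qquad \epsilon=\delta^2\log(1/\delta),
\]
in every Sobolev norm and on every interval $0\le T\le T_0$. The function $b$ does not depend on $\delta$ and solves an explicit linear equation. No smallness is required of $A-1$. Inertia, outer walls and disturbances that break the axial symmetry are not treated.

There are three difficulties. The inner pressure is of size $1/\delta$. The outer axial velocity is controlled by the dissipation only up to a logarithm, which is a form of the Stokes paradox. Finally, without surface tension the evolution does not smooth the interface, so the elliptic estimates must not lose derivatives. We split both the velocity and the pressure into an outer and an inner part. In the resulting norm the Stokes operator is uniformly invertible and depends on the interface in a uniformly Lipschitz way. We flatten the interface by a regularizing map, as in \cite{beale,lannes}. The last step follows the usual pattern for long-wave limits \cite{cl,eee}: a residual estimate is combined with an energy inequality that commutator estimates make uniform in $\delta$.

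Section \ref{sec2} collects the bounds we need for the conduit equation and defines $b$. Section \ref{sec3} contains the uniform estimates for the Stokes flow with a given interface. The residual is estimated in Section \ref{sec4}, and the main theorem is proved in Section \ref{sec5}. Section \ref{sec6} deals with the optimality of the rate and with solitary waves.

We write $\widehat f(\xi)$ for the unitary Fourier transform in $Z$, $D=-i\partial_Z$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and
\[
 \ell(\xi)=1+\max\{0,\log(1/|\xi|)\}.
\]
The Sobolev spaces $H^j$ refer to the variable $Z$ unless a domain is indicated, their indices are integers, and $H^\infty=\bigcap_jH^j$. We abbreviate $L^p_y(H^j_Z)$ to $L^pH^j$. The gradient is always $\nabla=(\nabla_y,\partial_z)=(\nabla_y,\delta\partial_Z)$, while volume integrals are taken with respect to $\pi^{-1}dy\,dZ$. An axisymmetric vector field is one of the form $v=v^r(r,z)e_r+v^z(r,z)e_z$; it satisfies $|v^r|/r\le|\nabla v|$. We put $R=A^{1/2}$ and assume $0<\delta\le1/3$. Constants $C$ never depend on $\delta$.

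\section{Estimates for the Solutions of the Conduit Equation}\label{sec2}

Let $\mathcal L_aq=A^{-2}q-(A^{-1}q_Z)_Z$. If $a\in H^j$, $j\ge1$, and $A=1+a>0$, then $\mathcal L_a$ is an isomorphism from $H^{j+1}$ to $H^{j-1}$ that depends smoothly on $a$. Writing the flux in (\ref{conduit}) as $1+q_0$, we can put that equation in the form
\begin{equation}
 a_T+\partial_Zq_0[a]=0,\qquad q_0[a]=\mathcal L_a^{-1}(1-A^{-2}). \label{ode}
\end{equation}
The first correction to the flux will turn out to be $\epsilon Q_1[a]$, where
\begin{equation}
 Q_1[a]=q_1[a]+\tfrac12Aa,\qquad q_1[a]=-\tfrac12\mathcal L_a^{-1}\partial_Z^4q_0[a]. \label{Q1}
\end{equation}
Accordingly, with $q_0'[a]$ the Fr\'echet derivative, we define $b$ by
\begin{equation}
 b_T+\partial_Z\big(q_0'[a]b+Q_1[a]\big)=0,\qquad b(0)=0. \label{beq}
\end{equation}

To keep track of low frequencies we use the Fr\'echet space
\[
 \Hl=\{f:\ \ell^{\,n}\langle\xi\rangle^n\widehat f\in L^2\ \text{for all } n\}.
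\]
It contains $\partial_ZH^\infty$ and $H^\infty\cap L^1$, hence all products of two functions in $H^\infty$. It is invariant under $\log|D|$. Let $a\in\Hl$ with $A>0$. If $G$ is smooth on $(-1,\infty)$ and $G(0)=0$, then $G(a)\in\Hl$, because $G(a)-G'(0)a$ is such a product. The identity $q=A^2(\mathcal L_aq+(A^{-1}q_Z)_Z)$ then shows that $q_0[a],q_1[a]\in\Hl$. All these operations preserve bounded sets on which $A$ has a positive lower bound.

Global existence for (\ref{conduit}) is known from \cite{ssw}. We include the short argument.

\begin{proposition}\label{propconduit}
Let $a_0\in H^\infty\cap L^1$ and $1+a_0>0$. Then (\ref{ode}) with $a(0)=a_0$, and (\ref{beq}), have unique global solutions. On each bounded time interval, $a$ and $b$ are bounded in $\Hl$ and $1+a$ has a positive lower bound.
\end{proposition}

\begin{proof}
Equation (\ref{ode}) is a smooth ordinary differential equation in each $H^j$, $j\geq1$. The function $\phi=\log A$ satisfies $\phi_T=-A^{-1}\partial_Zq_0$ and $\phi_{TZ}=1-A^{-2}(1+q_0)$. Hence
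\[
 \frac{d}{dT}\int\phi_Z^2\,dZ=\int(A^{-2})_Z\,q_0\,dZ=-\frac{d}{dT}\int(A+A^{-1}-2)\,dZ.
\]
Since $A+A^{-1}-2\ge\phi^2$, the norm $\|\phi\|_{H^1}$ stays bounded. The two formulas for $\phi_T$ also bound $\|\phi_T\|_{H^{j+1}}$ in terms of $\|\phi\|_{H^j}$. By induction, all Sobolev norms of $a$ are bounded on bounded intervals. Equation (\ref{beq}) is then a linear ordinary differential equation in each $H^j$. Finally, $a-a_0$ and $b$ are $Z$-derivatives of functions bounded in $H^\infty$.
\end{proof}

\section{Uniform Estimates for the Stokes Flow with a Given Interface}\label{sec3}

In this section time is frozen. We solve (\ref{stokes}), (\ref{far}) for a given $a$ and estimate the velocity on the interface.

\subsection{Function Spaces and the Change of Variables}

Let $m_j(\xi)=\langle\xi\rangle^j\langle\delta\xi\rangle^{1/2}$. We define spaces $X^j$, $Y^j$ and a seminorm by
\[
 \|f\|_{X^j}=\|\ell^{1/2}m_j\widehat f\|_{L^2},\quad
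 \|f\|_{Y^j}=\|\ell^{-1/2}m_j\widehat f\|_{L^2},\quad
 |f|_{\low}=\|\ell^{1/2}\widehat f\|_{L^2(-1,1)}.
\]
The interface will lie in $X^j$ and its axial velocity in $Y^j$. Clearly
\begin{equation}
 \|f\|_{H^j}\le\|f\|_{X^j},\qquad \|f\|_{Y^j}\le\|f\|_{H^{j+1}},\qquad \|f_Z\|_{X^j}\le C\|f\|_{Y^{j+1}}, \label{emb}
\end{equation}
and bounded subsets of $\Hl$ are bounded in $X^j$ uniformly in $\delta$.

\begin{lemma}\label{lemprod}
For $j\ge2$ we have $\|W\|_{L^\infty}+\|W_Z\|_{L^\infty}\le C\|W\|_{Y^j}$ and
\begin{gather}
 |Wg|_{\low}\le C\|W\|_{Y^0}\|g\|_{L^2}, \label{lowprod}\\
 \|Wg\|_{X^j}+\|[m_j(D),W]g_Z\|_{L^2}\le C\|W\|_{Y^j}\|g\|_{X^j}. \label{prod}
\end{gather}
\end{lemma}

\begin{proof}
The Cauchy-Schwarz inequality gives $\|\langle\xi\rangle\widehat W\|_{L^1}\le C\|W\|_{Y^2}$, and with it the first claim. The norm $\|W\|_{Y^0}$ controls $\widehat W$ in $L^{4/3}(-1,1)$ and in $L^2(|\xi|>1)$. By Young's inequality $\widehat W*\widehat g$ is then controlled in $L^4(-1,1)$, which gives (\ref{lowprod}).

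Next put $m_j^>=m_j1_{\{|\xi|\ge1\}}$. We have
\begin{align*}
 m_j(\xi)&\le C\big(m_j(\eta)+m_j^>(\xi-\eta)\big),\\
 |m_j(\xi)-m_j(\eta)|\,|\eta|&\le C\big(|\xi-\eta|\,m_j(\eta)+m_j^>(\xi-\eta)\,|\eta|\big).
\end{align*}
For $|\xi-\eta|\le\max\{1,|\eta|/2\}$ this follows from $|m_j'|\le Cm_j/\langle\xi\rangle$. Otherwise $m_j(\xi)+m_j(\eta)\le Cm_j^>(\xi-\eta)$. Young's inequality and (\ref{lowprod}) now give (\ref{prod}).
\end{proof}

For $M\ge1$ and $j\ge2$, the admissible interfaces are
\[
 \OO^j_M=\{a\in X^j:\ \|a\|_{X^j}\le M,\ \ 1+a\ge1/M\}.
\]
In the rest of this section $\delta\le\delta_0(M)$ is small, and constants may depend on $M$ and on the number of derivatives.

We denote the radius in the reference configuration by $\rho$, and put $\Omega^-=\{\rho<1\}$, $\Omega^+=\{\rho>1\}$. Choose $\theta\in C_c^\infty(0,\infty)$ with $0\le\theta\le1$, $\theta(1)=1$ and $|\rho\theta'|\,\|a\|_{L^\infty}\le1/(2M)$ for all $a\in\OO_M^2$. A slowly varying function of $\log\rho$ will do. Its support lies in a shell $\NN=\{\rho_0<\rho<\rho_1\}$ with $0<\rho_0<1$ and $\rho_1>2$. Define
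\[
 \tilde a=e^{-(\rho-1)^2\delta^2D^2}a,\qquad \Phi(y,z)=\big((1+\theta\tilde a)^{1/2}y,\,z\big).
\]
The Gaussian kernel is positive, so $\tilde a$ obeys the same pointwise bounds as $a$. By Plancherel's theorem, on $\NN$,
\begin{equation}
 \|\tilde a\|_{L^\infty H^j}+\|\nabla\tilde a\|_{L^2H^j}+\delta^{-1}\|\nabla\tilde a\|_{L^\infty H^{j-1}}\le C\|a\|_{X^j}. \label{ext}
\end{equation}
In the second term the integration in $\rho$ gains a factor $|\delta\xi|^{-1/2}$; this is the reason for the weight $m_j$. The Jacobian of $\Phi$ is
\[
 J=1+\theta\tilde a+\tfrac12\rho(\theta'\tilde a+\theta\tilde a_\rho)\ge\frac1{2M},\qquad\text{and}\qquad \frac1\pi\int_{\rho<1}J\,dy=A.
\]
Thus $\Phi$ is uniformly bi-Lipschitz, maps $\Omega^\pm$ onto $\Omega^\pm_a$, and is the identity outside $\NN$. We set $G=(\nabla\Phi)^{-1}$ and $\nabla_av=(\nabla v)G$. The symmetric part and the trace of $\nabla_av$ are denoted by $\DD_av$ and $\dv_av$.

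Let $\HH^0$ be the space of axisymmetric pairs $U=(v,p)$ with $v\in L^6(\R^3)$ and $\nabla v,\,p\in L^2(\R^3)$. Let $\bar p(Z)$ be the mean of $p$ over the disc $\rho<1$, and let $P=\delta\,1_{\{\delta|D|\le1\}}\bar p$. We define the outer parts of $v$ and $p$ by $Ev=v$, $Ep=p$ in $\Omega^+$, and
\[
 Ev=\rho\,v^r(2-\rho,z)e_r+v^z(2-\rho,z)e_z,\qquad Ep=P/\delta\qquad\text{in }\Omega^-.
\]
Then
\begin{equation}
 |\nabla Ev|(\rho,z)\le C|\nabla v|(2-\rho,z)\qquad(\rho<1). \label{refl}
\end{equation}
The inner parts $\mathring v=v-Ev$ and $\mathring p=p-Ep$ vanish in $\Omega^+$, and $\mathring v\in H^1_0(\Omega^-)$. We put
\[
 \TT U=\big(\delta^{-1}\nabla Ev,\ \nabla\mathring v,\ \mathring v,\ \delta Ep,\ \mathring p,\ 1_{\Omega^-}P_Z\big),\qquad \|U\|_j=\|\TT U\|_{L^2H^j},
\]
and denote by $\HH^j$ the subspace on which $\|U\|_j$ is finite. The operator $\TT$ commutes with translations in $Z$. For fixed $\delta$, $\|U\|_0$ is equivalent to $\|\nabla v\|_{L^2}+\|p\|_{L^2}$. Uniformly in $\delta$, by (\ref{refl}) and Poincar\'e's inequality,
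\begin{equation}
 \|(v,0)\|_0\simeq\delta^{-1}\|\nabla v\|_{L^2(\Omega^+)}+\|\nabla v\|_{L^2(\Omega^-)}. \label{equiv}
\end{equation}

\begin{lemma}\label{lemtrace}
Let $\gamma$ denote the trace on $\rho=1$. For $j\ge0$ and $U=(v,p)\in\HH^j$,
\[
 \epsilon^{-1/2}\|\gamma v^z\|_{Y^j}+\delta^{-1}\|\gamma v^r\|_{H^j}+\|v-(\gamma v^z)e_z\|_{L^2H^j(\Omega^-)}\le C\|U\|_j.
\]
\end{lemma}

\begin{proof}
Let $K_0,K_1$ be the modified Bessel functions. For $k>0$ and prescribed $g(1)$, the integral $\int_1^\infty(|g'|^2+k^2|g|^2)\rho\,d\rho$ is minimized by a multiple of $K_0(k\rho)$. The minimum is
\[
 \frac{kK_1(k)}{K_0(k)}|g(1)|^2\ge\frac{\langle k\rangle}{C\ell(k)}|g(1)|^2.
\]
We take $k=\delta|\xi|$ and use $\ell(\delta\xi)\le2\log(1/\delta)\,\ell(\xi)$ and (\ref{equiv}). This bounds the first term. The second is bounded by the trace inequality on $1<\rho<2$, since $|v^r|/\rho\le|\nabla v|$. The third is bounded by Poincar\'e's inequality on the unit disc.
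\end{proof}

\subsection{The Linear Problem}

For $U=(v,p)$ and $V=(\varphi,\chi)$ in $\HH^0$, the Stokes form in the new variables is
\[
 \BB_a(U,V)=\int2\mu J\,\DD_av:\DD_a\varphi-d_a(p,\varphi)-d_a(\chi,v),\quad d_a(p,\varphi)=\int Jp\dv_a\varphi.
\]
Since $\Phi$ does not change $z$ and $\mathring\varphi$ vanishes on $\rho=1$, an integration by parts gives
\begin{equation}
 d_a(p,\varphi)=\int J\,Ep\,\dv_aE\varphi+\int_{\Omega^-}J\mathring p\,\dv_a\varphi-\int_{\Omega^-}JP_Z\,\mathring\varphi^z. \label{split}
\end{equation}
Here the large pressure $Ep$ meets only the small field $\nabla E\varphi$. In the viscous term, the large viscosity meets only $\nabla Ev$ and $\nabla E\varphi$. Therefore
\begin{equation}
 \BB_a(U,V)=\int\CC_a\TT U\cdot\TT V, \label{form}
\end{equation}
where, in each of $\Omega^\pm$, the entries of the matrix $\CC_a$ are fixed polynomials in $\delta$, $J$ and $G$. No negative power of $\delta$ occurs. The matrix $\CC_0$ does not depend on $Z$, and $\CC_a=\CC_0$ outside $\NN$. Applying Moser's composition inequality in $Z$ for each $y$, and then (\ref{ext}), we obtain for $a_1,a_2\in\OO^j_M$, $j\ge2$,
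\begin{equation}
 \|\CC_{a_1}-\CC_{a_2}\|_{L^2H^j}+\|\CC_{a_1}-\CC_{a_2}\|_{L^\infty H^{j-1}}\le C\|a_1-a_2\|_{X^j}. \label{coef}
\end{equation}
The same estimate holds for $J$ and $G$. For a linear functional $\Lambda$ on $\HH^0$ we write
\[
 \|\Lambda\|_j^*=\sum_{i\le j}\ \sup_{0\ne V\in\HH^j}\frac{|\Lambda(\partial_Z^iV)|}{\|V\|_0}.
\]

We shall use three classical facts. Let $\omega$ be a bounded domain that is star-shaped with respect to a ball. In (i) and (ii), $C$ depends only on the ratio of the diameter of $\omega$ to the radius of the ball.
\begin{enumerate}
\item[(i)] For $v\in H^1(\omega)$ there is a constant skew matrix $\Xi$ with $\|\nabla v-\Xi\|_{L^2}\le C\|\DD v\|_{L^2}$ (Korn's inequality, see \cite{ko}).
\item[(ii)] Every $g\in L^2(\omega)$ of mean zero equals $\dv\varphi$ for some $\varphi\in H_0^1(\omega)$ with $\|\nabla\varphi\|_{L^2}\le C\|g\|_{L^2}$ (Bogovskii's lemma, see \cite[Section III.3]{galdi}).
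\item[(iii)] A bounded saddle point form on Hilbert spaces is invertible if its velocity part is coercive and its pressure part satisfies the inf-sup condition. The norm of the inverse depends only on the constants in these hypotheses \cite{brezzi}.
\end{enumerate}

\begin{lemma}\label{lemlin}
Let $j\ge2$, $a\in\OO_M^{j+1}$, and let $\Lambda$ be a bounded functional on $\HH^0$. There is a unique $U\in\HH^0$ with $\BB_a(U,\cdot)=\Lambda$, and
\[
 \|U\|_0\le C\|\Lambda\|_0^*,\qquad \|U\|_j\le C\|\Lambda\|^*_j.
\]
\end{lemma}

\begin{proof}
The form is uniformly bounded by (\ref{form}). We check the other two hypotheses of (iii).

\emph{Coercivity.} Let $\mathbf v=v\circ\Phi^{-1}$, and fix $R_1$ with $\Phi(\{\rho<2\})\subset\{r<R_1-1\}$. The slope of the interface is at most $C\delta$. Hence (i) applies uniformly on the plane cells $\{R(\delta z)<r<R_1,\ n<z<n+1\}$, $n\in\mathbb Z$. On such a cell, Poincar\'e's inequality for $\mathbf v^r$ on the square $r>R_1-1$ gives $|\Xi|\le C(\|\mathbf v^r\|_{L^2}+\|\DD\mathbf v\|_{L^2})$, with Lebesgue measure on the cell. Moreover $\mathbf v^r/r$ is a component of the three-dimensional strain. Summing over $n$, we get
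\[
 \|\nabla v\|_{L^2(1<\rho<2)}\le C\|\DD\mathbf v\|_{L^2(\Omega_a^+)}.
\]
Now apply the whole-space inequality $\|\nabla\mathbf f\|_{L^2}\le\sqrt2\|\DD\mathbf f\|_{L^2}$ to $\mathbf f=(Ev)\circ\Phi^{-1}$, using (\ref{refl}), and also to $\mathbf f=\mathbf v$. This gives
\[
 \|\nabla v\|_{L^2(\Omega^+)}\le C\|\DD\mathbf v\|_{L^2(\Omega_a^+)},\qquad \|\nabla v\|_{L^2(\Omega^-)}\le C\|\DD\mathbf v\|_{L^2(\R^3)}.
\]
By (\ref{equiv}), $\|(v,0)\|_0^2\le C\int\mu J|\DD_av|^2$.

\emph{The inf-sup condition.} Let $\beta=\sup_\varphi d_a(p,\varphi)/\|(\varphi,0)\|_0$. We use three test fields. The first is $\varphi=[\nabla\Delta^{-1}(p\circ\Phi^{-1})]\circ\Phi$. It satisfies $\dv_a\varphi=p$ and $\|(\varphi,0)\|_0\le C\delta^{-1}\|p\|_{L^2}$, so
\begin{equation}
 \delta\|p\|_{L^2(\R^3)}\le C\beta. \label{p1}
\end{equation}
Next, $((p-\bar p)/J)\circ\Phi^{-1}$ has mean zero on every horizontal section of $\Omega_a^-$. We apply (ii) on the cells $\Omega_a^-\cap\{n<z<n+1\}$, add the resulting fields, and average over the orthogonal maps of $y$ to restore the symmetry. We obtain $\varphi\in H_0^1(\Omega^-)$ with $J\dv_a\varphi=p-\bar p$ and $\|\nabla\varphi\|_{L^2}\le C\|p-\bar p\|_{L^2(\Omega^-)}$. Hence
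\begin{equation}
 \|p-\bar p\|_{L^2(\Omega^-)}\le C\beta. \label{p2}
\end{equation}
Finally, take $\varphi=\vartheta(\rho)g(Z)e_z$ with $g\in H^1$, where $\vartheta$ is smooth, supported in $\rho<\rho_0$, and $\pi^{-1}\int\vartheta\,dy=1$. Then $d_a(p,\varphi)=\int p\,\vartheta\,\delta g_Z$ and $\|(\varphi,0)\|_0\le C\|\langle\delta D\rangle g\|_{L^2}$. With (\ref{p2}) this yields
\begin{equation}
 \|\delta D\langle\delta D\rangle^{-1}\bar p\|_{L^2}\le C\beta. \label{p3}
\end{equation}
Now (\ref{p1}) controls $\delta Ep$, and (\ref{p3}) controls $P_Z$. Together, (\ref{p2}) and (\ref{p3}) control $\mathring p=p-\bar p+1_{\{\delta|D|>1\}}\bar p$. Thus $\|(0,p)\|_0\le C\beta$, and (iii) gives existence, uniqueness and the first estimate.

\emph{Derivatives in $Z$.} For $1\le i\le j$ we have
\begin{equation}
 \BB_a(\partial_Z^iU,V)=(-1)^i\Lambda(\partial_Z^iV)-\sum_{l=1}^i\binom il\int\partial_Z^l\CC_a\,\partial_Z^{i-l}\TT U\cdot\TT V. \label{leib}
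\end{equation}
By (\ref{coef}), $\CC_a-\CC_0$ is bounded in $L^\infty H^j$. So $\partial_Z^l\CC_a$ is bounded for $l<j$. For $l=i=j$ we place the two factors in $L^\infty_yL^2_Z$ and $L^2_yL^\infty_Z$. In both cases the product is at most $C\|U\|_{i-1}$ in $L^2$. The second estimate follows by induction on $i$. At each step, (\ref{leib}) is justified by taking a difference quotient of the identity for $i-1$.
\end{proof}

\subsection{The Velocity of the Interface}

Put $U=(v,p)=(\bu\circ\Phi-\bu_*,\,p\circ\Phi)$, keeping the letter $p$ for the transformed pressure. Since $w_*^\pm\circ\Phi-w_*^\pm\in H^1(\Omega^\pm)$, condition (\ref{far}) is equivalent to $U\in\HH^0$. Let $U_*=(\bu_*,0)$. The field $\TT U_*$ does not depend on $Z$ and is uniformly bounded on $\NN$. We subtract the weak form of (\ref{stokes}) for the straight column from the weak form for $a$. This shows that (\ref{stokes}) is equivalent to $\BB_a(U,V)=\Lambda_a(V)$ for all $V$ with $\varphi$ of compact support, where
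\[
 \Lambda_a(V)=8\int_{\Omega^-}(J-1)(\varphi^z-\gamma\varphi^z)+8\int_\R a\,\gamma\varphi^z\,dZ-\int(\CC_a-\CC_0)\TT U_*\cdot\TT V.
\]
By Lemma \ref{lemtrace}, (\ref{coef}) and the pairing of $X^0$ with $Y^0$,
\begin{equation}
 \|\Lambda_{a_1}-\Lambda_{a_2}\|_j^*\le C\|a_1-a_2\|_{X^j}\quad(a_1,a_2\in\OO^j_M,\ j\ge2),\qquad\Lambda_0=0. \label{source}
\end{equation}
The identity therefore extends by density to all $V\in\HH^0$. By Lemma \ref{lemlin}, problem (\ref{stokes}), (\ref{far}) has a unique axisymmetric solution for each $a\in\OO_M^3$. We denote its transform by $U[a]$, its flux by $Q^\delta[a]$, and set
\[
 W[a]=w|_{r=R}=\gamma v^z,\qquad F[a]=2\delta^{-1}R\,u|_{r=R}=2\delta^{-1}R\,\gamma v^r.
\]
These three functions of $Z$ do not depend on the choice of $\theta$. The divergence theorem gives
\begin{equation}
 \partial_ZQ^\delta[a]=W[a]\,a_Z-F[a]. \label{QWF}
\end{equation}

\begin{proposition}\label{propWF}
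Let $s\ge3$ and $a,a_1,a_2\in\OO_M^s$. Then
\begin{gather}
 \|W[a]\|_{Y^s}+\|F[a]\|_{X^s}\le C, \label{bound}\\
 \|W[a_1]-W[a_2]\|_{Y^j}+\|F[a_1]-F[a_2]\|_{X^j}\le C\|a_1-a_2\|_{X^j} \label{lip}
\end{gather}
with $j=s-1$. If $a_1\in\OO_M^{s+1}$, then (\ref{lip}) also holds with $j=s$.
\end{proposition}

\begin{proof}
Lemma \ref{lemlin} and (\ref{source}) give $\|U\|_{s-1}\le C$ for $U=U[a]$. To gain the last derivative we first show that
\begin{equation}
 \|\TT U\|_{L^\infty(\NN)}\le C. \label{sup}
\end{equation}
We treat the two fluids separately. Let $(\tilde v,\tilde p,\tilde v_*)$ be $(v,\mathring p,\bu_*)$ in $\NN\cap\Omega^-$, and $(v/\delta,\delta p/8,\bu_*/\delta)$ in $\NN\cap\Omega^+$. Put
\[
 S=J(2\DD_a\tilde v-\tilde pI)G^{\top},\qquad S_*=2J(\DD_a\tilde v_*)G^{\top}-2\DD\tilde v_*.
\]
The momentum equation reads $\dv(S+S_*)=f$, with $f=(JP_Z-8(J-1))e_z$ in the inner fluid and $f=0$ in the outer fluid. Since $\|U\|_2\le C$, the fields $S$, $S_*$ and $f$ are bounded in $L^2H^2$. Also $S_*$ is bounded pointwise. By the axial symmetry, the angular part of the divergence is of order zero. Hence $\partial_\rho(\rho(S+S_*)e_r)$ is bounded in $L^2H^1$. Sobolev's inequality in $\rho$ and in $Z$ then shows that $Se_r$ is bounded pointwise.

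The same argument applies to $\partial_z\tilde v$ and $\tilde v^r/\rho$. Indeed, these functions and their $\rho$-derivatives are bounded in $L^2H^1$, because $\partial_\rho\partial_z\tilde v=\delta\partial_Z\partial_\rho\tilde v$. So, with $\zeta=\partial_\rho\tilde v$ and $n=G^{\top}e_r$, the matrix $\nabla_a\tilde v-\zeta\otimes n$ is bounded. The constraint $\dv_a\tilde v=-\dv_a\tilde v_*$ and the bound on $Se_r$ now give
\[
 |\zeta\cdot n|\le C,\qquad \big|\,|n|^2\zeta+(\zeta\cdot n)n-\tilde p\,n\big|\le C.
\]
Here $|n|\simeq1$. Taking the scalar product with $n$ bounds $\tilde p$, and then $\zeta$ is bounded as well. Thus $\nabla\tilde v$ and $\tilde p$ are bounded in both fluids. The remaining components of $\TT U$ are bounded by (\ref{refl}), by integration of $\partial_\rho\mathring v$ from $\rho=1$, and by $\|P\|_{H^2}\le C$. This proves (\ref{sup}).

We now use (\ref{leib}) with $i=s$. For $l\le s-2$ the coefficient $\partial_Z^l\CC_a$ is bounded. For $l=s-1$ we place the factors in $L^\infty_yL^2_Z$ and $L^2_yL^\infty_Z$, which is possible since $s\ge3$. For $l=s$ we use the $L^2H^s$ bound in (\ref{coef}) together with (\ref{sup}). Hence $\|U[a]\|_s\le C$.

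For the difference of $U_k=U[a_k]$, $k=1,2$, we have
\[
 \BB_{a_1}(U_1-U_2,V)=(\Lambda_{a_1}-\Lambda_{a_2})(V)-\int(\CC_{a_1}-\CC_{a_2})\TT U_2\cdot\TT V.
\]
The same three cases show that $\|(\CC_{a_1}-\CC_{a_2})\TT U_2\|_{L^2H^j}\le C\|a_1-a_2\|_{X^j}$ for $2\le j\le s$. In both situations of the statement $a_1\in\OO_M^{j+1}$, so Lemma \ref{lemlin} gives
\[
 \|U_1-U_2\|_j\le C\|a_1-a_2\|_{X^j}.
\]
The claims for $W$ follow from Lemma \ref{lemtrace}.

The function $F$ is the trace of $2(1+\theta\tilde a)^{1/2}v^r/\delta$. On $1<\rho<2$, both $(1+\theta\tilde a)^{1/2}-1$ and $v^r/\delta$ are bounded in $L^\infty H^s$, and their gradients are bounded in $L^2H^s$. The same is then true of their product. The $H^{1/2}$ trace inequality in the variables $(\rho,z)$ gives $\|m_s\widehat F\|_{L^2}\le C$. For the low frequencies we write
\[
 Q^\delta[a]-1=W+aW+\frac1\pi\int_{\rho<1}\big((J-1)w_*+J(v^z-W)\big)\,dy.
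\]
This is bounded in $Y^0$ by Lemmas \ref{lemprod} and \ref{lemtrace}. Since $|\xi|\ell(\xi)$ is bounded on $(-1,1)$, (\ref{QWF}) and (\ref{lowprod}) give $|F|_{\low}\le C$. This proves (\ref{bound}). Each expression in this paragraph is a sum of products of factors that we have shown to be Lipschitz in $a$ at the level $j$. Applying the same estimates to differences gives (\ref{lip}) for $F$.
\end{proof}

\section{Estimates for the Residual Term of the Conduit Approximation}\label{sec4}

We now compare the exact flux with the fluxes of Section \ref{sec2} when the interface is smooth. The outer flow is represented by sources and forces distributed on the axis, as in slender body theory, and the inner flow by a Poiseuille profile.

\begin{proposition}\label{propres}
Let $s\ge3$, and let $a$ range over a bounded subset of $\Hl$ on which $1+a$ has a positive lower bound. Then, for small $\delta$,
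\[
 \big\|\partial_Z\big(Q^\delta[a]-q_0[a]-\epsilon Q_1[a]\big)\big\|_{X^s}\le C\delta^2.
\]
\end{proposition}

\begin{proof}
In this proof $f=O(\eta)$ means that $f/\eta$ is bounded in $\Hl$. If $f$ depends on $r$, we require this of all its $r$-derivatives, locally uniformly in $r>0$. Such a bound survives the substitution $r=R(Z)$, because $f(R,\cdot)-f(1,\cdot)$ is the product of $R-1$ and a function in $H^\infty$. We will often use $\epsilon^{3/2}\le C\delta^2$.

Let
\[
 q=q_0[a]+\epsilon q_1[a],\qquad h=\tfrac12(a-q_{ZZ}),\qquad \Pi=-\frac{q_Z}{A}+\frac\epsilon2q_{ZZZ}.
\]
These functions are $O(1)$, and (\ref{ode}), (\ref{Q1}) give
\begin{equation}
 1-\frac{1+q}{A^2}-\Pi_Z=-\frac{\epsilon^2}2\partial_Z^4q_1=O(\delta^2). \label{balance}
\end{equation}
We describe velocities by stream functions, with $w=\psi_r/(2r)$ and $u=-\psi_z/(2r)$. The stress is $\sigma=2\mu\DD\bu-pI$, and subscripts on $\sigma$ denote components.

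\emph{The outer flow.} With $\kappa=\delta r|D|$, the functions $\Theta=\frac12\delta K_0(\kappa)q_Z$ and $\Psi=\delta^2K_0(\kappa)h$ are harmonic in $r>0$. Hence
\[
 \bu^+=w_*^+e_z+\nabla\Theta-\frac r2\Psi_ze_r+\Big(\Psi+\frac r2\Psi_r\Big)e_z,\qquad p^+=-\frac8{\delta^2}\Psi_z
\]
solves the homogeneous Stokes equations with viscosity $8/\delta^2$ exactly. The Fourier transforms of $\nabla(\bu^+-w_*^+e_z)$ and $p^+$ are bounded, away from the axis, by $Cr^{-1}e^{-\delta r|\xi|/2}(|\widehat h|+|\xi\widehat q|)$. Since $\ell^{1/2}\widehat h\in L^2$, both fields lie in $L^2(\Omega_a^+)$. Also $\bu^+-w_*^+e_z\to0$ uniformly as $r\to\infty$, so this field lies in $L^6(\Omega_a^+)$.

The stream function is
\[
 \psi^+=1+\int_1^r2r'w_*^+(r')\,dr'+\kappa K_1(\kappa)q+\delta^2r^2K_0(\kappa)h.
\]
For an absolute constant $c_0$,
\[
 K_0(\kappa)=c_0-\log\kappa+\mathcal R_2(\kappa),\qquad \kappa K_1(\kappa)=1+\tfrac12\kappa^2\big(\log\kappa-c_0-\tfrac12\big)+\mathcal R_4(\kappa),
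\]
where $|(\kappa\partial_\kappa)^i\mathcal R_n|\le C_i\kappa^n(1+|\log\kappa|)$ for all $\kappa>0$. We insert these expansions and use $h+\frac12q_{ZZ}=\frac12a$. With $g_0=\frac12(c_0-\log|D|)a+\frac14q_{ZZ}=O(1)$, the result is
\begin{equation}
 \psi^+=1+q+\frac\epsilon2r^2a+\delta^2\Big(r^2g_0-\frac12Ar^2\log r+\frac{r^2-1}4\Big)+O(\delta^2\epsilon). \label{psi}
\end{equation}
It follows that
\begin{align*}
 u^+&=-\frac{\delta q_Z}{2r}-\frac{\delta\epsilon}4ra_Z+O(\delta^3),\qquad
 p^+=-\frac{4\epsilon}\delta(a_Z-q_{ZZZ})+O(\delta),\\
 w^+&=\frac\epsilon2a+\delta^2\Big(g_0-\frac a4-\frac12A\log r\Big)+O(\delta^2\epsilon).
\end{align*}
On the interface $r=R$ the stresses are therefore
\begin{equation}
 \sigma^+_{rr}=-\frac8\delta\Pi+O(\delta),\quad \sigma^+_{rz}=-\frac4R(A+q_{ZZ})+O(\epsilon),\quad \sigma^+_{zz}=O\Big(\frac\epsilon\delta\Big). \label{outer}
\end{equation}

\emph{The inner flow.} Let $Q^\circ$ and $W^\circ$ be the values of $\psi^+$ and $w^+$ at $r=R$, and let $\widetilde Q=Q^\circ-AW^\circ$. By (\ref{psi}) and the formula for $w^+$,
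\begin{equation}
 Q^\circ=1+q_0[a]+\epsilon Q_1[a]+O(\delta^2),\qquad \widetilde Q=1+q+O(\delta^2). \label{Qapp}
\end{equation}
In $\Omega_a^-$ we take
\[
 \psi^-=W^\circ r^2+\widetilde Q\Big(\frac{2r^2}A-\frac{r^4}{A^2}\Big),\qquad p^-=\frac8\delta\Pi-w^-_z.
\]
Then $\psi^-=\psi^+$ and $\psi^-_r=\psi^+_r$ on the interface, so the velocity is continuous across it. The combined flow is divergence free and satisfies (\ref{far}). It has flux $Q^\circ$, and we denote its transform by $U^\circ=(v^\circ,p^\circ)\in\HH^0$.

We have $w^-=W^\circ+2\widetilde Q(A-r^2)/A^2$. Incompressibility gives $\partial_r(r^{-1}\partial_r(ru^-))=-w^-_{rz}$. The error in the inner momentum equation is thus
\[
 \mathbf f=\Delta\bu^--\nabla p^-+8e_z=u^-_{zz}\,e_r+\Big(8\Big(1-\frac{\widetilde Q}{A^2}-\Pi_Z\Big)+2w^-_{zz}\Big)e_z.
\]
By (\ref{balance}) and (\ref{Qapp}), its components are polynomials in $r$ with coefficients $O(\delta^2)$. On $r=R$,
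\[
 \sigma^-_{rr}=-\frac8\delta\Pi+O(\delta),\qquad \sigma^-_{zz}=-\frac8\delta\Pi+O(\delta),\qquad\sigma^-_{rz}=-\frac{4\widetilde Q}{RA}+O(\delta^2).
\]
Using (\ref{balance}) once more, we find
\[
 R(\sigma^-_{rz}-\delta R_Z\sigma^-_{zz})=-4A+4(A\Pi)_Z+O(\delta^2)=-4(A+q_{ZZ})+O(\epsilon).
\]
Comparison with (\ref{outer}) shows that the traction jump $\tau=2R(\sigma^+-\sigma^-)(e_r-\delta R_Ze_z)$ satisfies
\begin{equation}
 \tau^r=O(\delta),\qquad \tau^z=O(\epsilon). \label{jump}
\end{equation}

\emph{The error.} Choose $M$ so that all the functions $a$ lie in $\OO_M^{s+3}$. Integration by parts in each fluid gives $\BB_a(U[a]-U^\circ,V)=\Lambda(V)$, first for $\varphi$ of compact support and then by density, where
\[
 \Lambda(V)=\int_{\Omega^-}J(\mathbf f\circ\Phi)\cdot\big(\varphi-(\gamma\varphi^z)e_z\big)+\int_\R\tau^r\gamma\varphi^r\,dZ+\int_\R(\tau^z+\bar f)\,\gamma\varphi^z\,dZ
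\]
and $\bar f=\pi^{-1}\int_{r<R}\mathbf f^z\,dy=O(\delta^2)$. The jumps in (\ref{jump}) are larger than $\delta^2$, but they are paired with traces that are small by Lemma \ref{lemtrace}. We obtain
\[
 \|\Lambda\|^*_{s+2}\le C(\delta^2+\delta\cdot\delta+\epsilon\cdot\epsilon^{1/2})\le C\delta^2.
\]
By Lemma \ref{lemlin}, $\|U[a]-U^\circ\|_{s+2}\le C\delta^2$. With $v'=v-v^\circ$ we have
\[
 Q^\delta[a]-Q^\circ=A\,\gamma v'^z+\frac1\pi\int_{\rho<1}J(v'^z-\gamma v'^z)\,dy.
\]
Lemmas \ref{lemprod} and \ref{lemtrace} show that this is at most $C\delta^2$ in $Y^{s+1}$. The proposition follows from (\ref{Qapp}) and (\ref{emb}).
\end{proof}

\section{Justification of the Conduit Approximation}\label{sec5}

By (\ref{QWF}), the Stokes problem (\ref{stokes}), (\ref{kin}), (\ref{far}) is equivalent to
\begin{equation}
 a_T+W[a]\,a_Z=F[a]. \label{evol}
\end{equation}
We start with the energy estimate for the linear transport equation.

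\begin{lemma}\label{lemtransport}
Let $j\ge2$, $g_0\in X^j$, and let $W$ and $f$ be bounded on $[0,T_0]$ with values in $Y^j$ and $X^j$. Then $g_T+Wg_Z=f$, $g(0)=g_0$, has a unique solution in $C([0,T_0],X^j)$, and
\[
 \|g(T)\|_{X^j}\le\|g_0\|_{X^j}+\int_0^T\big(C\|W\|_{Y^j}\|g\|_{X^j}+\|f\|_{X^j}\big)\,dT'.
\]
\end{lemma}

\begin{proof}
The function $\tilde g=m_j(D)g$ satisfies
\begin{equation}
 \tilde g_T+W\tilde g_Z=m_j(D)f-[m_j(D),W]g_Z, \label{comm}
\end{equation}
and $\|g\|_{X^j}^2=\|\tilde g\|_{L^2}^2+\int_{-1}^1(\ell-1)m_j^2|\widehat g|^2d\xi$. Hence
\[
 \frac d{dT}\|g\|_{X^j}\le\tfrac12\|W_Z\|_{L^\infty}\|g\|_{X^j}+\|[m_j(D),W]g_Z\|_{L^2}+C|Wg_Z|_{\low}+\|f\|_{X^j},
\]
and Lemma \ref{lemprod} gives the estimate. The same computation applies to the Galerkin approximations obtained by a sharp frequency cutoff. A weak limit of these is a solution bounded in $X^j$. It is unique because $W$ is Lipschitz. It is continuous in $X^j$, and the computation is valid for it, because (\ref{comm}) is a transport equation with a Lipschitz velocity and a source in $L^2$, and $|g_T|_{\low}$ is bounded.
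\end{proof}

This yields an existence time that does not depend on the viscosity ratio.

\begin{theorem}\label{lwp}
Let $s\ge3$ and $M\ge1$. There are $T_*>0$ and $\delta_*>0$, depending only on $s$ and $M$, such that for $\delta\le\delta_*$ and $a_0\in\OO_M^s$, equation (\ref{evol}) has a unique solution $a\in C([0,T_*],X^s)$ with $a(0)=a_0$ and values in $\OO^s_{2M}$.
\end{theorem}

\begin{proof}
Let $a^0=a_0$, and define $a^{n+1}$ by
\[
 a^{n+1}_T+W[a^n]a^{n+1}_Z=F[a^n],\qquad a^{n+1}(0)=a_0.
\]
Suppose that $a^n$ takes values in $\OO^s_{2M}$. By (\ref{bound}) and Lemma \ref{lemtransport}, $\|a^{n+1}(T)\|_{X^s}\le(M+CT)e^{CT}$. For $T\le1$ the equation then gives $1+a^{n+1}\ge1/M-CT$. So for small $T_*$ all iterates take values in $\OO^s_{2M}$. The difference $g=a^{n+1}-a^n$ satisfies
\[
 g_T+W[a^n]g_Z=F[a^n]-F[a^{n-1}]-(W[a^n]-W[a^{n-1}])a^n_Z.
\]
By (\ref{lip}) and (\ref{prod}), the right side is at most $C\|a^n-a^{n-1}\|_{X^{s-1}}$ in $X^{s-1}$. After reducing $T_*$, the iterates converge in $C([0,T_*],X^{s-1})$ to a solution with values in $\OO^s_{2M}$. It is continuous in $X^s$ by (\ref{bound}) and Lemma \ref{lemtransport}. The same difference estimate proves uniqueness.
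\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $s\ge3$, $T_0>0$, and let $a_0\in H^\infty\cap L^1$ satisfy $1+a_0>0$. Let $A=1+a$ be the solution of the conduit equation (\ref{conduit}) with $a(0)=a_0$, and let $b$ solve (\ref{beq}). There are $\delta_1,\eta_1,C>0$ with the following property. If $\delta\le\delta_1$ and $\|a_0^\delta-a_0\|_{X^s}\le\eta_1$, then the Stokes problem (\ref{stokes}), (\ref{kin}), (\ref{far}) has a unique axisymmetric solution with area $A^\delta=1+a^\delta$, $a^\delta\in C([0,T_0],X^s)$, $a^\delta(0)=a_0^\delta$. For $0\le T\le T_0$ it satisfies
\begin{equation}
 \big\|A^\delta(T)-A(T)-\delta^2\log(1/\delta)\,b(T)\big\|_{X^s}\le C\big(\|a_0^\delta-a_0\|_{X^s}+\delta^2T\big). \label{mainest}
\end{equation}
In particular, if $a_0^\delta=a_0$, then
\begin{equation}
 \|A^\delta(T)-A(T)\|_{H^s}\le C\delta^2\log(1/\delta)\,T. \label{rate}
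\end{equation}
\end{theorem}

\begin{proof}
Let $a^*=a+\epsilon b$. By Proposition \ref{propconduit}, for small $\delta$ and $T\le T_0$ the functions $a^*(T)$ satisfy the hypothesis of Proposition \ref{propres}. They lie in $\OO_M^{s+1}$ for some $M$. By (\ref{ode}) and (\ref{beq}), the residual $\mathcal E=a^*_T+\partial_ZQ^\delta[a^*]$ is
\begin{align*}
 \mathcal E={}&\partial_Z\big(Q^\delta[a^*]-q_0[a^*]-\epsilon Q_1[a^*]\big)\\
 &+\partial_Z\big(q_0[a^*]-q_0[a]-\epsilon q_0'[a]b+\epsilon Q_1[a^*]-\epsilon Q_1[a]\big).
\end{align*}
By Taylor's formula, the expression in parentheses on the second line is at most $C\epsilon^2$ in $H^{s+2}$. Proposition \ref{propres} and (\ref{emb}) give $\|\mathcal E\|_{X^s}\le C\delta^2$.

Fix $\eta>0$, depending only on $M$, such that $\|g\|_{X^s}\le\eta$ implies $a^*(T)+g\in\OO_{2M}^s$. Let $\eta_1<\eta$. By Theorem \ref{lwp}, the solution $a^\delta$ exists and is unique as long as $g=a^\delta-a^*$ satisfies $\|g\|_{X^s}\le\eta$. During that time
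\[
 g_T+W[a^\delta]g_Z=F[a^\delta]-F[a^*]-\big(W[a^\delta]-W[a^*]\big)a^*_Z-\mathcal E.
\]
Since $a^*\in\OO_M^{s+1}$, we may use (\ref{lip}) with $j=s$. Together with (\ref{prod}), it bounds the right side by $C(\|g\|_{X^s}+\delta^2)$ in $X^s$. Lemma \ref{lemtransport}, (\ref{bound}) and Gronwall's inequality give
\[
 \|g(T)\|_{X^s}\le\big(\|a_0^\delta-a_0\|_{X^s}+C\delta^2T\big)e^{CT}.
\]
If $\eta_1$ and $\delta_1$ are small, this is less than $\eta/2$ for $T\le T_0$. The solution therefore extends to $[0,T_0]$ and satisfies (\ref{mainest}). Since $\|b(T)\|_{H^s}\le CT$, (\ref{rate}) follows.
\end{proof}

We add two comments on the theorem.

\begin{remark}
In the original variables the time interval is $0\le t\le T_0/\delta$, with $T_0$ arbitrary. The theorem thus applies to the full interaction of large solitary waves and to the fission of a large localized disturbance, as observed in \cite{lhe,fission}. It also shows that the conduit neither pinches off nor overturns during this time.
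\end{remark}

\begin{remark}
Formula (\ref{split}) is what makes the estimates uniform. Without it, a variation of the interface would pair the inner pressure, of size $1/\delta$, with an inner velocity gradient of size one. The constant obtained in (\ref{lip}) would then be unbounded as $\delta\to0$, and the argument would not reach times $T$ of order one.
\end{remark}

\section{The Optimal Rate and Solitary Waves}\label{sec6}

\subsection{The Logarithmic Term}

The logarithm in (\ref{rate}) cannot be removed. In particular, $A^\delta$ has in general no expansion in integer powers of the viscosity ratio.

\begin{corollary}\label{corsharp}
In Theorem \ref{main} let $a_0^\delta=a_0$, and suppose that $Q_1[a_0]\ne0$. Then, for every sufficiently small $T>0$,
\[
 \lim_{\delta\to0}\frac{\|A^\delta(T)-A(T)\|_{H^s}}{\delta^2\log(1/\delta)}=\|b(T)\|_{H^s}>0.
\]
The hypothesis holds for $a_0=\nu g$ whenever $0\ne g\in H^\infty\cap L^1$ and $\nu\ne0$ is small enough.
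\end{corollary}

\begin{proof}
The limit follows from (\ref{mainest}). It is positive for small $T$ because $b_T(0)=-\partial_ZQ_1[a_0]\ne0$. Linearizing (\ref{ode}) and (\ref{Q1}) at $a=0$, we find that in $L^2$
\[
 Q_1[\nu g]=\nu\Big(\frac12-\frac{D^4}{(1+D^2)^2}\Big)g+O(\nu^2).
\]
The symbol vanishes at only two points.
\end{proof}

\begin{remark}
The linearization of the corrected flux $1+q_0+\epsilon Q_1$ has the dispersion relation
\[
 \omega(\xi)=\frac{2\xi}{1+\xi^2}+\epsilon\,\xi\,\frac{1+2\xi^2}{(1+\xi^2)^2}-\frac\epsilon2\,\xi.
\]
Up to terms of order $\delta^2$, the first two terms are those found by Mao and Hoefer \cite{mh} for a tube with radius of order $1/\delta$. The third comes from the choice of frame. In theirs the wall is at rest, and the undisturbed interface moves with speed $\epsilon/2+O(\delta^2)$.
\end{remark}

\subsection{Solitary Waves}

For every $c>2$ the conduit equation has a solitary wave $A=1+a_c(Z-cT)$, where $a_c$ is smooth, positive and exponentially decaying \cite{oc,lhe}. For these solutions the time interval may grow as $\delta\to0$.

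\begin{corollary}
Let $c>2$ and $s\ge3$. There is $C>0$ such that, for small $\delta$, the solution of the Stokes problem with $a^\delta(0)=a_c$ exists for $0\le T\le C^{-1}\log(1/\delta)$ and satisfies there
\[
 \|a^\delta(T)-a_c(\cdot-cT)\|_{H^s}\le\delta^2\log(1/\delta)\,(e^{CT}-1).
\]
\end{corollary}

\begin{proof}
We repeat the proof of Theorem \ref{main} with $a^*=a_c(\cdot-cT)$. All norms of $a^*$ are independent of time, and so are the constants. Proposition \ref{propres} gives $\|\mathcal E\|_{X^s}\le C\epsilon$. Hence $\|g(T)\|_{X^s}\le\epsilon(e^{CT}-1)$ as long as $\|g\|_{X^s}\le\eta$. On the stated interval this is at most $\delta\log(1/\delta)$, which is less than $\eta/2$ for small $\delta$.
\end{proof}

\end{document}
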